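# A Short Proof of the Optimality of Threshold Feedback Policies for Opportunistic Beamforming

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper gives short proofs of the two main results of Samarasinghe, Inaltekin and Evans on opportunistic beamforming with a limited average feedback load. Both follow from writing the sum-rate as the integral of a tail probability. Firstly, a threshold rule maximizes the integrand at every point. This proves the optimality of threshold feedback policies for every continuous SINR distribution $F$. Secondly, the derivative of the sum-rate in a user's feedback probability is a product of two factors: a running average of a distribution function, and the ratio $\log(1+x)/F(x)$, both evaluated at that user's threshold. The sum-rate is therefore Schur-concave whenever this ratio is nondecreasing. This condition covers both of the known sufficient conditions and the known results for Rayleigh fading. It is also necessary for a common threshold to be optimal at every feedback load.

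## I. INTRODUCTION

### A. Background and Motivation

In opportunistic beamforming, a base station (BS) forms several beams and gives each one to the mobile user (MU) reporting the highest signal-to-interference-plus-noise ratio (SINR) on it [4], [5]. Collecting a report from every MU is expensive, so it is common to let only MUs above a threshold report [6].

Samarasinghe, Inaltekin and Evans [1] asked which decentralized policy maximizes the sum-rate when the average number of reports is limited. Their answer has two parts.

1. Every policy can be replaced by a threshold policy with the same load and at least the same sum-rate [1, Theorems 1–4].
2. Under either of two conditions on the SINR distribution, the sum-rate is Schur-concave in the feedback probabilities, so a common threshold is optimal [1, Theorems 5 and 6]. This applies to Rayleigh fading with several beams, or with one beam at low signal-to-noise ratio [1, Theorems 7 and 8].

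Their proofs condition on the reports of the other MUs and examine how the rate changes from case to case. The difficulty is that a maximum couples all the feedback rules. The distribution function of that maximum, however, is a product with one factor per MU. We work with this product throughout.

### B. Contributions

We prove both parts under the hypotheses of [1], without using any of its lemmas.

The first part reduces to the inequality $\Pr(A\cap B)\le\min\{\Pr(A),\Pr(B)\}$, which is an equality for nested events. This replaces the loss and gain events, the conditioning, the case distinction and the user-by-user exchange in [1, Section IV and Appendix A]. Its equality case shows that every optimal policy is almost surely a threshold policy.

The second part reduces to one first derivative, given in (10) below. This replaces the two-user rate formula, the three conditional rate formulas and the second order analysis in [1, Lemmas 5–11]. The Rayleigh case then follows by inspecting the density, with no need for the Lambert W function.

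The same derivative yields a converse. It is conjectured in [1, Section VI-B] that the condition of [1, Theorem 5] is necessary for a common threshold to be optimal. We prove this when optimality is required at every feedback load. We do not characterize optimality at a single fixed load.

Section II discusses earlier work, and Section III sets up the problem. Sections IV and V prove the two parts. Section VI treats Rayleigh fading, and Section VII concludes. The converse, which the other results do not use, is proved in the Appendix.

## II. RELATED WORK

The model and the results reproved here are due to [1], whose arXiv version we follow for numbering. The two parts first appeared separately in [2] and [3], with the same methods as in [1]. We know of no shorter proof of either part in the literature.

Our tools are classical. They are the tail formula for an expectation, the principle that an upper level set is the best event of a given probability (see the layer cake and bathtub theorems in [8]), and the Schur–Ostrowski criterion [7].

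Closely related problems arise in auctions with participation costs, where a bidder enters if her valuation exceeds a cutoff. Tan and Yilankaya [9] showed that a concave valuation distribution gives a unique cutoff equilibrium, while a strictly convex one gives several. Celik and Yilankaya [10] showed that the optimal cutoffs can differ among identical bidders, and studied when this happens. Espín-Sánchez and Parra [12] studied why asymmetric equilibria can be more efficient than the symmetric one.

Two ingredients of Section V have counterparts in that literature. Up to the factor $M$, the derivative (9) is the familiar expected payoff of a bidder at her cutoff in a second price auction. Also, as we recall them, the symmetry conditions in [10] and the uniqueness condition in [11] concern the monotonicity of a (virtual) valuation divided by its distribution function, as does our condition (6). We therefore claim no novelty for this type of condition. Our contribution is the short route to the theorems of [1], and the identification of its integral condition with (6).

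## III. SYSTEM MODEL AND PROBLEM FORMULATION

There are $n$ MUs and $M$ beams. Let $\gamma_{m,i}\ge0$ be the SINR of MU $i$ on beam $m$, and let $\boldsymbol\gamma_i=(\gamma_{1,i},\dots,\gamma_{M,i})$. As in [1], the vectors $\boldsymbol\gamma_1,\dots,\boldsymbol\gamma_n$ are independent, and the beams are statistically identical: the law of $\boldsymbol\gamma_i$ is invariant under permutations of its entries. These entries may be dependent. Each has the same continuous distribution function $F$.

We assume $\mathsf E[\log(1+\gamma_{1,1})]<\infty$. This loses nothing, since otherwise every threshold policy with positive load has infinite rate, and the optimality and Schur-concavity claims of [1] are trivial.

*Definition 1:* In a *decentralized policy* $\mathcal F$, each MU $i$ uses $\boldsymbol\gamma_i$ alone to choose a set of beams to request, and reports its SINR on those beams. The policy is *beam symmetric* if relabeling the beams relabels the requests accordingly. It is a *maximum SINR policy* if MU $i$ can request only its best beam $b_i^\star$, taken to be almost surely unique, and decides from the index and SINR of that beam.

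*Definition 2:* Fix thresholds $\tau_i\in[0,\infty]$. In the *general threshold feedback policy* (GTFP), MU $i$ requests every beam $m$ with $\gamma_{m,i}\ge\tau_i$. In the *maximum SINR threshold feedback policy* (MTFP), it requests $b_i^\star$ if the SINR on that beam is at least $\tau_i$. A threshold policy is *homogeneous* if all its thresholds are equal.

All policies below are decentralized and beam symmetric, so it suffices to look at beam 1. Let $A_i$ be the event that MU $i$ requests this beam, and let $p_i=\Pr(A_i)$ be its *feedback probability*. We measure SINR values and thresholds in units of rate:

$$X_i=\log(1+\gamma_{1,i}),\qquad t_i=\log(1+\tau_i),\qquad G(y)=\Pr\{X_i\le y\}=F(e^y-1).$$

Each beam serves the best MU requesting it, and carries zero rate if there is no request. The sum-rate and the feedback load per beam are thus

$$R(\mathcal F)=M\,\mathsf E\Big[\max_i X_i\mathbf 1_{A_i}\Big],\qquad \Lambda(\mathcal F)=\sum_{i=1}^n p_i. \tag{1}$$

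For $0\le\lambda\le n$, the problem is

$$\text{maximize } R(\mathcal F)\quad\text{subject to}\quad \Lambda(\mathcal F)\le\lambda. \tag{2}$$

## IV. OPTIMALITY OF THRESHOLD FEEDBACK POLICIES

Let $H$ be the distribution function of the maximum in (1). The tail formula for an expectation and the independence of the MUs give

$$R(\mathcal F)=M\int_0^\infty\big(1-H(y)\big)\,dy,\qquad H(y)=\prod_{i=1}^n\Big(1-\Pr\big(A_i\cap\{X_i>y\}\big)\Big). \tag{3}$$

### A. Optimality of General Threshold Feedback Policies

Given a policy $\mathcal F$, use the continuity of $G$ to choose $t_i$ with $\Pr\{X_i\ge t_i\}=p_i$. Let $\mathcal T$ be the GTFP with these thresholds. By construction, $\Lambda(\mathcal T)=\Lambda(\mathcal F)$.

*Theorem 1:* Switching any set of MUs from their rules in $\mathcal F$ to their rules in $\mathcal T$ does not decrease the sum-rate. In particular, $R(\mathcal T)\ge R(\mathcal F)$.

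*Proof:* For every $y\ge0$,

$$\Pr\big(A_i\cap\{X_i>y\}\big)\le\min\{p_i,\,1-G(y)\}. \tag{4}$$

If $A_i=\{X_i\ge t_i\}$, one of the two intersected events contains the other, so (4) is an equality. Hence the threshold rule minimizes the $i$th factor of $H(y)$ for every $y$. The factors are nonnegative, and the claim follows from (3). ■

This proves [1, Theorems 1 and 2]. The equality case is nearly as short.

*Corollary 1:* If $R(\mathcal F)=R(\mathcal T)$, the two policies almost surely make the same requests. Hence every solution of (2) is a GTFP up to a null event.

*Proof:* The functions $H_{\mathcal F}\ge H_{\mathcal T}$ are right-continuous, so equal finite rates force $H_{\mathcal F}=H_{\mathcal T}$. There is nothing to prove for an MU with $p_i\in\{0,1\}$. Otherwise, every factor of $H_{\mathcal T}(t_i)$ is at least $G(t_i)>0$, so the two products agree factor by factor at $y=t_i$. This gives $\Pr(A_i\cap\{X_i>t_i\})=p_i$. Both events have probability $p_i$, so they coincide almost surely. ■

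### B. Optimality of Maximum SINR Threshold Feedback Policies

The same argument proves [1, Theorems 3 and 4].

*Theorem 2:* For every maximum SINR policy, there is an MTFP with the same feedback probabilities. Switching any set of MUs to their rules in this MTFP does not decrease the sum-rate.

*Proof:* Let $E_i=\{b_i^\star=1\}$, so that $A_i\subseteq E_i$. The function $t\mapsto\Pr(E_i\cap\{X_i\ge t\})$ falls continuously from $\Pr(E_i)$ to $0$. Choose $t_i\in[0,\infty]$ at which it equals $p_i$. We have

$$\Pr\big(A_i\cap\{X_i>y\}\big)\le\min\big\{p_i,\ \Pr(E_i\cap\{X_i>y\})\big\},$$

with equality for all $y$ when $A_i=E_i\cap\{X_i\ge t_i\}$. Now apply (3). ■

## V. OPTIMAL THRESHOLD SELECTION PROBLEM

As in [1], we now assume that $F$ has a density $f$ with support $\mathbb R_+$. Then $G$ is absolutely continuous and strictly increasing on $\mathbb R_+$, and a GTFP is determined by $\boldsymbol p\in[0,1]^n$ through $G(t_i)=1-p_i$. Since (4) is an equality for a GTFP, (3) becomes

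$$R(\boldsymbol p)=M\int_0^\infty\big(1-H(y)\big)\,dy,\qquad H(y)=\prod_{j=1}^n\max\{1-p_j,\,G(y)\}. \tag{5}$$

### A. Main Results

*Theorem 3:* Suppose that

$$\frac{\log(1+x)}{F(x)}\ \text{ is nondecreasing on }(0,\infty), \tag{6}$$

or equivalently that $t/G(t)$ is nondecreasing. Then $R(\boldsymbol p)$ is Schur-concave on $[0,1]^n$, and the homogeneous GTFP with threshold $F^{-1}(1-\lambda/n)$ solves (2) for every $\lambda$.

The next theorem shows that Theorem 3 contains [1, Theorems 5 and 6], whose hypotheses are those in (a) and (b), respectively.

*Theorem 4:* (a) Condition (6) holds if and only if

$$(\lambda-2q)\log(1+\gamma)+\int_{F^{-1}(1+q-\lambda)}^{F^{-1}(1-q)}\frac{F(x)}{1+x}\,dx\ \ge\ (\lambda-2q)\log\big(1+F^{-1}(1+q-\lambda)\big) \tag{7}$$

for all $\gamma\ge0$, $\lambda\in(0,2]$ and $\max\{0,\lambda-1\}\le q\le\lambda/2$.

(b) Condition (6) holds if $(1+x)f(x)$ is nonincreasing. In particular, it holds if $f$ is differentiable and

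$$f'(x)\le-\frac{f(x)}{1+x}\qquad\text{for all }x>0. \tag{8}$$

In (a) we omit the degenerate case $\lambda=0$. In (b) we do not need the additional assumption of [1] that $f$ is bounded at zero. Finally, (6) cannot be weakened.

*Theorem 5:* Let $n\ge2$. If $G$ is differentiable at $t>0$ and $tG'(t)>G(t)$, then the homogeneous GTFP is strictly suboptimal for $\lambda=n(1-G(t))$. Consequently, the following are equivalent: condition (6), the Schur-concavity of $R$, and the optimality of the homogeneous GTFP for every $\lambda$.

### B. Majorization

A vector $\boldsymbol p$ *majorizes* $\boldsymbol q$ if, after both are sorted in decreasing order, the sums $S_k=\sum_{i\le k}(p_i-q_i)$ are nonnegative and $S_n=0$. A function $\varphi$ is *Schur-concave* if $\varphi(\boldsymbol p)\le\varphi(\boldsymbol q)$ for all such pairs. We use the standard Schur–Ostrowski criterion [7, Chapter 3], and recall its proof for completeness.

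*Lemma 1:* Let $\varphi$ be symmetric and continuous on $[0,1]^n$, and continuously differentiable on $(0,1)^n$. If $p_i\ge p_j$ implies $\partial_i\varphi(\boldsymbol p)\le\partial_j\varphi(\boldsymbol p)$ on $(0,1)^n$, then $\varphi$ is Schur-concave.

*Proof:* Let $\boldsymbol p$ majorize $\boldsymbol q$, with both sorted. Shrinking both toward $(\frac12,\dots,\frac12)$ preserves majorization, so by continuity we may take them in $(0,1)^n$. The segment from $\boldsymbol p$ to $\boldsymbol q$ consists of sorted vectors. Summation by parts shows that the derivative of $\varphi$ along it is $\sum_{k<n}S_k(\partial_{k+1}\varphi-\partial_k\varphi)\ge0$. ■

### C. Schur-concavity Analysis for the Sum-rate

*Proof of Theorem 3:* The function $R$ in (5) is symmetric. It is continuous because $0\le1-H\le n(1-G)$, and this bound is integrable.

Fix $\boldsymbol p\in(0,1)^n$. For $y<t_i$, the $i$th factor of $H(y)$ is $1-p_i=G(t_i)$. For $y>t_i$, it is $G(y)$, which does not vary with $p_i$. Therefore

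$$\frac{\partial R}{\partial p_i}=\frac{M}{G(t_i)}\int_0^{t_i}H(y)\,dy. \tag{9}$$

Differentiation under the integral is valid because the difference quotients are bounded by 1 and, for small increments, vanish when $y>t_i+1$. The right side of (9) is continuous in $\boldsymbol p$. Write it as

$$\boxed{\ \frac{\partial R}{\partial p_i}=M\cdot\frac{t_i}{G(t_i)}\cdot\frac1{t_i}\int_0^{t_i}H(y)\,dy.\ } \tag{10}$$

The function $H$ is nondecreasing, and it is *the same for every $i$*. So its average over $[0,t]$ is nondecreasing in $t$. By (6), so is $t/G(t)$. If $p_i\ge p_j$, then $t_i\le t_j$, and (10) gives $\partial_iR\le\partial_jR$. By Lemma 1, $R$ is Schur-concave.

By Theorem 1, it suffices to solve (2) among GTFPs. Since $R$ is nondecreasing in each $p_i$, we may take $\sum_ip_i=\lambda$. Every such vector majorizes $(\lambda/n,\dots,\lambda/n)$, which is therefore optimal. ■

*Proof of Theorem 4:* The function $G(y)/y$ is locally absolutely continuous on $(0,\infty)$. Hence (6) is equivalent to

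$$yG'(y)\le G(y)\quad\text{for almost every }y>0. \tag{11}$$

(a) The strongest case of (7) is $\gamma=0$. Substitute $y=\log(1+x)$, and define $s$ and $t$ by $G(s)=1+q-\lambda$ and $G(t)=1-q$. Then (7) says that

$$\int_s^tG(y)\,dy\ \ge\ s\big(G(t)-G(s)\big)\qquad\text{for all }0\le s\le t<\infty,$$

the case $t=\infty$ being trivial. Dividing by $t-s$ and letting $t\downarrow s$ gives (11). Conversely, (11) gives $sG'(y)\le G(y)$ for almost every $y\in[s,t]$, and integration returns the displayed inequality.

(b) We have $G'(y)=(1+x)f(x)$ with $x=e^y-1$. If this is nonincreasing, then $G(y)=\int_0^yG'\ge yG'(y)$, which is (11). Condition (8) says that $(1+x)f(x)$ has a nonpositive derivative. ■

*Proof of Theorem 5:* See the Appendix. ■

## VI. APPLICATIONS AND DISCUSSION

For Rayleigh fading with signal-to-noise ratio $\rho$ per beam, the SINR distribution is $F(x)=1-e^{-x/\rho}(1+x)^{1-M}$ [5]. The next result contains [1, Theorems 7 and 8], and shows that their parameter range is exact.

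*Theorem 6:* Under Rayleigh fading, suppose that $M\ge2$, or that $M=1$ and $\rho\le1$. Then $R$ is Schur-concave, and the homogeneous GTFP solves (2) for every $\lambda$. If instead $M=1$, $\rho>1$ and $n\ge2$, the homogeneous GTFP is strictly suboptimal whenever $ne^{1/\rho-1}\le\lambda<n$.

*Proof:* Differentiating $F$ gives

$$(1+x)f(x)=e^{-x/\rho}\Big[\rho^{-1}(1+x)^{2-M}+(M-1)(1+x)^{1-M}\Big].$$

For $M\ge2$, each term is nonincreasing. For $M=1$, the logarithmic derivative is $\frac1{1+x}-\frac1\rho$, which is nonpositive when $\rho\le1$. Theorems 3 and 4(b) apply in both cases.

If $M=1$ and $\rho>1$, the same computation shows that $G'$ is strictly increasing on $[0,\log\rho]$. So $tG'(t)>G(t)$ for $0<t\le\log\rho$. These values of $t$ correspond to the stated loads, and Theorem 5 applies. ■

Formula (10) also explains why identical MUs may need different thresholds. The running average of $H$ always favors moving feedback probability toward the MU with the higher threshold. Only a decrease of $t/G(t)$ can oppose this.

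As a check, take $M=1$, $n=2$ and $\lambda=\frac12$, so that the common threshold is $\tau=\rho\log4$. The inequality in Theorem 5 becomes $(1+\tau)\log(1+\tau)>3\rho$. It starts to hold near $\rho=3.69$, or 5.7 dB, which matches the transition found numerically in [1, Section VI-A].

## VII. CONCLUSIONS

The main theorems of [1] follow from the product form of the distribution function of the scheduled rate. Threshold rules minimize the factors pointwise, which proves their optimality. One differentiation then shows that the sum-rate is Schur-concave when $\log(1+x)/F(x)$ is nondecreasing. With at least two MUs, this is exactly the condition under which a common threshold is optimal at every feedback load.

## APPENDIX
## PROOF OF THEOREM 5

Let $a=G(t)\in(0,1)$. For small $\epsilon>0$, consider

$$\boldsymbol p(\epsilon)=(1-a+\epsilon,\ 1-a-\epsilon,\ 1-a,\dots,1-a),$$

which has load $n(1-a)$. Its first two thresholds $s<t<u$ satisfy $G(s)=a-\epsilon$ and $G(u)=a+\epsilon$. By (5), $H=(a^2-\epsilon^2)a^{n-2}$ on $[0,s]$, and $H\le(a+\epsilon)^n$ on $[s,u]$. Hence (9) gives

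$$\frac1M\frac{d}{d\epsilon}R(\boldsymbol p(\epsilon))=\frac1{a-\epsilon}\int_0^sH-\frac1{a+\epsilon}\int_0^uH\ \ge\ 2\epsilon\,s\,a^{n-2}-(u-s)(a+\epsilon)^{n-1}.$$

As $\epsilon\downarrow0$, we have $s\to t$ and $(u-s)/(2\epsilon)\to1/G'(t)$. After division by $2\epsilon$, the lower bound therefore tends to

$$a^{n-2}\Big(t-\frac{G(t)}{G'(t)}\Big)>0.$$

So $R(\boldsymbol p(\epsilon))>R(\boldsymbol p(0))$ for all small $\epsilon>0$, which proves the first claim.

If (6) fails, then (11) fails, so such a point $t$ exists and the homogeneous GTFP is suboptimal for some $\lambda$. The proof of Theorem 3 shows that (6) implies Schur-concavity, and that Schur-concavity implies the optimality of the homogeneous GTFP for every $\lambda$. The three statements are therefore equivalent. ■
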